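\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bP}{\overline{P}}
\newcommand{\bt}{{\bar\theta}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tpsi}{\widetilde{\psi}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}
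\DeclareMathOperator{\dv}{div}

\title{Resonances of an Atom in the Quantized Radiation Field\\
from an Explicit Parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bach, Ballesteros and Pizzo on
resonances of a one-electron atom minimally coupled to the quantized
radiation field. The eigenvectors of the Hamiltonians with infrared cutoff
are assembled into one bounded operator, which provides an explicit
parametrix. This replaces the renormalization group and the inductive
resolvent estimates of the earlier proofs. It also improves the resolvent
bound near the resonance $E$ to the optimal $C/|z-E|$.
\end{abstract}

\tableofcontents

\section{Introduction and Main Result}

\subsection{Resonances and Complex Dilations}

An excited atom emits light and leaves its initial state. In spectral terms,
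an eigenvalue of the uncoupled Hamiltonian dissolves in the continuum when
the coupling is switched on. The method of Aguilar and Combes \cite{AC} keeps
track of it. One conjugates the Hamiltonian with the dilation group and
continues the resulting family $H(\theta)$ to $\im\theta>0$. The continuous
spectrum rotates into the lower half-plane and uncovers complex eigenvalues.
These are the \emph{resonances}; their imaginary parts determine the
lifetimes of the excited states.

If the rotation isolates the unperturbed eigenvalue, analytic perturbation
theory produces the resonance, and its second order is Fermi's golden rule
\cite{Simon}. Photons are massless, however. For an atom in the radiation
field the eigenvalue remains at the tip of a half-line of continuous
spectrum, and another argument is needed.

\subsection{Excited Atomic Levels in the Radiation Field}

We consider a spinless electron with Hamiltonian
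\begin{equation}\label{SM}
\mathbf H=(p-\mathbf A(x))^2+V(x)+H_f ,\qquad p=-i\nabla .
\end{equation}
Here $H_f$ is the field energy and $\mathbf A$ is the quantized vector
potential, with an ultraviolet cutoff but no infrared regularization. Its
strength is $g=\alpha^{3/2}$, where the fine structure constant $\alpha$ is
taken to be small.

Bach, Fr\"ohlich and Sigal \cite{BFS98} constructed resonances for confined
particles by a renormalization group built on the Feshbach map. Sigal
\cite{Sigal} treated unconfined atoms and molecules by combining this method
with a generalized Pauli--Fierz transformation. For \eqref{SM} and a simple
atomic level, Bach, Ballesteros and Pizzo \cite{BBP} gave a second proof,
based on the multiscale analysis of \cite{Pizzo,BFP}. They lower an infrared
cutoff in steps and carry resolvent estimates from each step to the next,
using Riesz projections, the maximum modulus principle and a Feshbach map.
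Later work concerns atoms with finitely many levels. An iteration of smooth
Feshbach maps is used in \cite{BFFS}, and multiscale analysis in
\cite{BDH,Reker}. In \cite{BDH} a second induction confines the spectrum to
cones.

We reprove the main theorem of \cite{BBP} under its hypotheses. Let $\be<0$
be a simple eigenvalue of $-\Delta+V$, and let $H(\theta)$ be the dilated
Pauli--Fierz transform of $\mathbf H$. Then, for small $\alpha$:
\begin{itemize}
\item $H(\theta)$ has a simple eigenvalue $E$ near $\be$, and its eigenvector
is exponentially localized in $x$;
\item $E$ and the eigenvector are limits of those of the Hamiltonians with
infrared cutoff;
\item $\im E=-\alpha^3\Gamma+O(\alpha^4)$, where $\Gamma\ge0$ is the golden
rule constant;
\item near $\be$, the rest of the spectrum lies in a cone below $E$, and
outside this cone $\|(H(\theta)-z)^{-1}\|\le C/|z-E|$.
\end{itemize}
The precise statement is Theorem~\ref{main}. In \cite{BBP} the error in
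$\im E$ is $O(\alpha^{39/10})$. The resolvent bounds of \cite{BBP,BDH}
contain a constant which grows geometrically with the number of scales.

\subsection{Idea of the Proof and Plan of the Paper}

Let $(E_n,\psi_n)$ be the eigenvalue and eigenvector obtained when only
photons with $|k|\ge\sigma_n\sim2^{-n}$ interact. A photon state $v$ of energy
less than $\sigma_n$ contains no such photons, so $\psi_n\otimes v$ is
defined. On this vector $H(\theta)$ acts as $E_n+e^{-\theta}H_f$, up to an
error $O(g\sigma_n^2)$. If the energy of $v$ is comparable to $\sigma_n$, the
error is $O(g\sigma_n)$ \emph{relative to} $H_f$, and this is summable in $n$.
We therefore dress each state with the eigenvector that matches its own
energy:
\[
Sv=\sum_n\psi_n\otimes\one(\sigma_{n+1}\le H_f<\sigma_n)\,v .
\]
Summation by parts shows that $S$ is close in norm to the map $v\mapsto
\phi\otimes v$, where $\phi$ is the atomic eigenvector. Hence
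$S(E+e^{-\theta}H_f-z)^{-1}$, together with the free resolvent on the other
atomic states, inverts $H(\theta)-z$ up to an error which is small uniformly
in $z$.

For a given cutoff, $S$ involves only the eigenvectors at larger cutoffs. The
same parametrix therefore yields the next eigenvector, by the contraction
principle. A recursion over cutoffs remains, but it carries only two bounds,
on $|E_n-E_{n-1}|$ and $\|\psi_n-\psi_{n-1}\|$. No resolvent estimate is
passed from one scale to the next. Moreover, the infrared part of the
interaction, whose estimate costs a factor $|x|$, is applied only to
eigenvectors, and these are localized.

Several ingredients are borrowed. The sequence of cutoffs and the splitting
into hard and soft photons come from \cite{Pizzo,BFP,BBP}, and the change of
gauge from \cite{Sigal,BBP}. Matching the cutoff to a dyadic energy scale is
used in the self-adjoint setting in \cite{FGS,BF}. Attaching free photons to a
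bound state is familiar from scattering theory \cite{HS}, and using an
eigenvector to transform the Hamiltonian recalls \cite{KT}. The sum defining
$S$ has the form of a paraproduct \cite{Bony}. Proposition~\ref{param} solves
a Grushin problem \cite{SZ}, Lemma~\ref{loc} is a Combes--Thomas argument
\cite{CT}, and the golden rule computation is the usual one
\cite{Simon,BFS99}. What appears to be new is the operator $S$ and its use as
a parametrix. We quote two results without proof: the Aguilar--Combes theorem
and the standard bounds on creation and annihilation operators.

Section~\ref{model} defines the model. Sections~\ref{free} and~\ref{inter}
state elementary estimates, which are proved in Section~\ref{proofs} and in
the appendix. Section~\ref{cutoff} is the core of the argument.
Section~\ref{limit} states and proves the main theorem.

\section{The Model}\label{model}

\subsection{The Atom}

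Let $(U_t\phi)(x)=e^{3t/2}\phi(e^tx)$ on $L^2(\RR^3)$, and
$\la x\ra=(1+|x|^2)^{1/2}$. Scalar products are linear in the second entry.

\begin{hypothesis}\label{hyp}
There are multiplication operators $V(\theta)$, $|\theta|<1/2$, with
$V(0)=V$, $V(\theta)^*=V(\bt)$, and $V(\theta+t)=U_tV(\theta)U_t^{-1}$ for real
$t$. The map $\theta\mapsto V(\theta)(1-\Delta)^{-1}$ is analytic. Uniformly in
$\theta$,
\[
\lim_{|x|\to\infty}V(\theta)(x)=0,\qquad
\lim_{r\to\infty}\|V(\theta)(r-\Delta)^{-1}\|=0 .
\]
The number $\be<0$ is a simple eigenvalue of $-\Delta+V$, with unit
eigenvector $\phi_0$.
\end{hypothesis}

Put $h_\theta=-e^{-2\theta}\Delta+V(\theta)$, so that $h_\theta^*=h_\bt$. The
potential is relatively compact, and the Aguilar--Combes theorem
(\cite{AC}, \cite[Section XIII.10]{RS}) gives the following.
\begin{itemize}
\item For $\im\theta\ge0$ the spectrum of $h_\theta$ lies in $\{\im z\le0\}$.
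\item $\be$ is an isolated, algebraically simple eigenvalue of every
$h_\theta$. The map $t\mapsto U_t\phi_0$ extends to an analytic family of
eigenvectors $\phi_\theta\in H^2(\RR^3)$ with $\la\phi_\bt,\phi_\theta\ra=1$.
The Riesz projection is $P_\theta=|\phi_\theta\ra\la\phi_\bt|$.
\end{itemize}
The operator $h_0$ has finitely many eigenvalues $\be_j<\be$. We write $\Pi_j$
for their eigenprojections and $\omega_j=\be-\be_j$.

\subsection{The Photons}

Let $\cF$ be the boson Fock space over $L^2(\RR^3\times\mathbb Z_2)$, with
vacuum $\Omega$ and $H_f=d\Gamma(|k|)$. Here $k=(\vec k,\mu)$, $|k|=|\vec k|$,
and $\int dk$ includes the sum over $\mu$. For $s>0$ let
$\|f\|_s^2=\int(s^{-1}+|k|^{-1})|f(k)|^2dk$. With $a^\#$ standing for $a$ or
$a^*$, and with a universal constant $C$,
\begin{equation}\label{aa}
\begin{aligned}
\|a^\#(f)v\|&\le\|f\|_s\,\|(H_f+s)^{1/2}v\|,\\
\|a^\#(f)a^\#(f')v\|&\le C\|f\|_s\|f'\|_s\,\|(H_f+s)v\| .
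\end{aligned}
\end{equation}
See \cite[Lemma 1]{HH}, applied to the dispersion $|k|/s$.

Let $\cF^{\sigma}$ and $\cF_{<\sigma}$ be the Fock spaces of the modes
$|k|\ge\sigma$ and $|k|<\sigma$. Then $\cF=\cF^\sigma\otimes\cF_{<\sigma}$, and
we regard each factor as a subspace of $\cF$ by tensoring with the vacuum of
the other. Note that
\begin{equation}\label{soft}
\Ran\one(H_f<\sigma)\subset\cF_{<\sigma},\qquad
H_f\ge\sigma\ \text{ on }\ \cF^\sigma\ominus\CC\Omega .
\end{equation}

\subsection{The Coupled System}

We set $\cH=L^2(\RR^3)\otimes\cF$, $\cH^\sigma=L^2(\RR^3)\otimes\cF^\sigma$,
\[
\Lambda=1-\Delta+H_f,\qquad \cD=\dom\Lambda .
\]
The ultraviolet cutoff $\kappa$ is analytic in the sector $|\arg z|<1/2$, real
on $(0,\infty)$, and satisfies $|\kappa(z)|\le C(1+|z|)^{-3}$. The choice in
\cite{BBP} is $\kappa(z)=e^{-z^2}$. The polarization vectors
$\vec\varepsilon(\vec k,\mu)$ are orthonormal, orthogonal to $\vec k$, and
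depend measurably on $\vec k/|\vec k|$ only. Fix a smooth
$\eta:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
With $g=\alpha^{3/2}\le1$, define
\begin{align*}
G_\theta(x,k)&=\frac{g\,e^{-\theta}\kappa(e^{-\theta}|k|)}{(2\pi)^{3/2}\sqrt{2|k|}}\,
e^{-i\alpha\vec k\cdot x}\,\vec\varepsilon(k),&
Q_\theta(x,k)&=e^{\theta}\eta(|x||k|)\;x\cdot G_\theta(0,k),\\
F_\theta&=G_\theta-e^{-\theta}\nabla_xQ_\theta,&
J_\theta&=ie^{-\theta}|k|Q_\theta,
\end{align*}
and $Y_\theta(x)=e^{-\theta}\int|k|\,\overline{Q_\bt(x,k)}\,Q_\theta(x,k)\,dk$.
For an infrared cutoff $0\le\sigma\le1$ let
\[
A^\sigma=a^*(\one_{|k|\ge\sigma}F_\theta)+a(\one_{|k|\ge\sigma}F_\bt),\qquad
b^\sigma=a^*(\one_{|k|\ge\sigma}J_\theta)+a(\one_{|k|\ge\sigma}J_\bt).
\]
The Hamiltonian, with domain $\cD$, is
\begin{equation}\label{H}
H^\sigma(\theta)=(e^{-\theta}p-A^\sigma)^2+b^\sigma+Y_\theta+V(\theta)+e^{-\theta}H_f
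=H_0(\theta)+W_1^\sigma+W_2^\sigma ,
\end{equation}
where $H_0(\theta)=h_\theta+e^{-\theta}H_f$ and
\[
W^\sigma_1=-2e^{-\theta}A^\sigma\cdot p+ie^{-\theta}\dv A^\sigma+b^\sigma,\qquad
W_2^\sigma=(A^\sigma)^2+Y_\theta .
\]
We write $W^\sigma=W_1^\sigma+W_2^\sigma$ and omit the superscript when
$\sigma=0$. The subspace $\cH^\sigma$ reduces $H^\sigma(\theta)$, and photons
with $|k|<\sigma$ enter \eqref{H} only through $e^{-\theta}H_f$. On $\cD$ the
operator $H^\sigma(\bt)$ is the formal adjoint of $H^\sigma(\theta)$, term by
term.

These are the operators of \cite{BBP}, with evident misprints in signs and in
factors $e^{\theta}$ corrected. They arise as follows. In \eqref{SM},
$\mathbf A=a^*(G_0)+a(G_0)$. Conjugating $\mathbf H$ with
$\exp(-i[a^*(Q_0)+a(Q_0)])$ gives $H(0)$, and dilating gives $H(\theta)$ for
real $\theta$. The theorem concerns $H(\theta)$, so we shall not use this
derivation.

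\medskip\noindent\textbf{Conventions.}
Unless stated otherwise, $\theta=i\nu$ with $0<\nu<1/2$ fixed, and we drop
$\theta$ from the notation. We put
\[
\zeta=e^{-i\nu},\qquad \Phi=\phi_\theta\otimes\Omega,\qquad
\tPhi=\phi_\bt\otimes\Omega,\qquad P=P_\theta\otimes1,\qquad \bP=1-P .
\]
Constants $C,c>0$ do not depend on $\alpha$, on the spectral parameter, or on
any cutoff. Throughout, $\alpha$ is smaller than such a constant. All
statements and proofs hold for $\theta=-i\nu$ as well, after reflecting the
complex plane in the real axis.

\section{Estimates for the Free Hamiltonian}\label{free}

Let $d$ be the distance from $\be$ to the rest of the spectrum of $h$. Fix
$\rho>0$ with $\rho(1+1/\sin\nu)<d$, and define
\begin{align*}
\cE&=\{\be+w-\zeta t:\ |w|\le\rho,\ t\ge0\},\\
\cC_\sigma&=\{w\in\CC:\ |w|>\sigma/2,\ |\arg(w/\zeta)|<\nu/2\}.
\end{align*}
The half-strip $\cE$ is convex and invariant under $z\mapsto z-\zeta r$,
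$r\ge0$. Its points with $\im z\le0$ have $t\le\rho/\sin\nu$, so it meets the
spectrum of $h$ only at $\be$. The truncated cone $\cC_\sigma$ lies in the open
lower half-plane, and
\begin{equation}\label{cone}
|\zeta r-w|\ge\sin(\nu/4)\,(r+|w|)\qquad\text{for }w\notin\cC_\sigma,\ r\ge\sigma .
\end{equation}
Indeed, either $|w|\le r/2$, or $w$ and $\zeta$ enclose an angle of at least
$\nu/2$.

\begin{lemma}\label{freelem}
For $z\in\cE$ the operator $H_0-z$ is invertible on $\Ran\bP$. With
$R(z)=(H_0-z)^{-1}\bP$,
\begin{align}
\|(\Lambda+|z|)R(z)\|&\le C,\label{R}\\
\|\Lambda u\|&\le C\big(\|(H_0-z)u\|+\|Pu\|\big),\qquad u\in\cD.\label{apriori}
\end{align}
At $z_0=\be-\zeta$ one has $\|\Lambda(H_0-z_0)^{-1}\|\le C$.
\end{lemma}

\section{Estimates for the Interaction}\label{inter}

The coupling functions satisfy, uniformly in $|\theta|<1/2$,
\begin{equation}\label{coupling}
|F_\theta|+|\dv_xF_\theta|+|J_\theta|\le
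\frac{Cg\,\min(1,|k||x|)}{|k|^{1/2}(1+|k|)^2},\qquad |Y_\theta|\le Cg^2 .
\end{equation}
This is checked in Appendix~\ref{app}. It has three consequences.

\begin{lemma}[Relative bound]\label{rel}
$\|W_j^\sigma u\|\le Cg^j\|\Lambda u\|$ for $j=1,2$. The operator $H^\sigma$ is
closed on $\cD$, and $z_0$ belongs to its resolvent set.
\end{lemma}

\begin{lemma}[Localization]\label{loc}
There is $\beta>0$, independent of $\alpha$ and $\sigma$, such that every
eigenvector $\psi$ of $H^\sigma$ with eigenvalue in $\cE$ satisfies
$\|\Lambda e^{\beta\la x\ra}\psi\|\le C\|\psi\|$. Likewise, for each
$|\theta|<1/2$, $e^{\beta'\la x\ra}\phi_\theta\in H^2(\RR^3)$ for some
$\beta'>0$.
\end{lemma}

\begin{lemma}[Soft photons]\label{softlem}
Let $0\le\tau<\sigma\le1$. Let $\psi\in\cH^\sigma$ be an eigenvector of
$H^\sigma$ with eigenvalue in $\cE$, and let $v\in\Ran\one(H_f<\sigma)$. Then
\[
\|(H^\tau-H^\sigma)(\psi\otimes v)\|\le Cg\,\sigma^2\,\|\psi\|\,\|v\| .
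\]
\end{lemma}

\section{Resonances with an Infrared Cutoff}\label{cutoff}

\subsection{A Dyadic Sequence of Hamiltonians}

Fix $\sigma_1\in(1/2,1]$. Put $\sigma_n=2^{1-n}\sigma_1$ for $n\ge1$, and
$\sigma_0=\infty$, $\sigma_\infty=0$. Every cutoff in $(0,1]$ occurs in exactly
one such sequence, and our constants do not depend on $\sigma_1$. For
$1\le n\le\infty$ write $H_n=H^{\sigma_n}$ and $\cH_n=\cH^{\sigma_n}$. The index
$n=0$ refers to the free Hamiltonian $H_0$ and its eigenpair
$(E_0,\psi_0)=(\be,\Phi)$, with $\psi_0\otimes v=\phi\otimes v$. Finally, let
\[
\chi_n=\one(\sigma_{n+1}\le H_f<\sigma_n),\qquad n\ge0 .
\]

Let $1\le N\le\infty$. In Sections~\ref{dress} and~\ref{paramsec} we assume
that, for $1\le n<N$, we are given $E_n\in\CC$ and $\psi_n\in\cH_n\cap\cD$ with
\begin{equation}\label{ind}
H_n\psi_n=E_n\psi_n,\qquad |E_n-E_{n-1}|\le\sqrt g\,4^{-n},\qquad
\|\psi_n-\psi_{n-1}\|\le\sqrt g\,2^{-n}.
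\end{equation}
We also fix $E'\in\CC$ and $\psi'\in\cH_N$ such that
\begin{equation}\label{ref}
|E'-E_n|\le\sqrt g\,4^{-n}\quad(0\le n<N),\qquad \|\psi'-\Phi\|\le\sqrt g .
\end{equation}
If $N<\infty$, one such choice is $(E',\psi')=(E_{N-1},\psi_{N-1})$.

By \eqref{ind}, $E_n\in\cE$ and $\|\psi_n\|\le C$. Let $0\le n<N$ and
$v\in\dom H_f\cap\Ran\one(H_f<\sigma_n)$. By \eqref{soft}, the vector
$\psi_n\otimes v$ is defined, and
\begin{align}
H_n(\psi_n\otimes v)&=\psi_n\otimes(E_n+\zeta H_f)v,\label{exact}\\
\|(H_N-H_n)(\psi_n\otimes v)\|&\le Cg\,4^{-n}\|(H_f+1)v\| .\label{err}
\end{align}
Here \eqref{err} is Lemma~\ref{softlem} if $n\ge1$, and Lemma~\ref{rel} if $n=0$.

\subsection{The Dressing Operator}\label{dress}

Let $\cF_N^\perp=\cF^{\sigma_N}\ominus\CC\Omega$. On this space
$\sum_{n<N}\chi_n=1$, by \eqref{soft}. Define $S:\cF_N^\perp\to\cH_N$ by
\begin{equation}\label{S}
Sv=\sum_{0\le n<N}\psi_n\otimes\chi_nv .
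\end{equation}

\begin{lemma}\label{Slem}
$S$ is bounded and maps $\cF_N^\perp\cap\dom H_f$ into $\cD$. Moreover,
\begin{align}
\|Sv-\phi\otimes v\|&\le\sqrt g\,\|v\|,\label{S1}\\
\|(H_N-E')Sv-\zeta SH_fv\|&\le C\sqrt g\,\|H_fv\| .\label{S2}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that only finitely many $\chi_nv$ are nonzero. Summation by parts
gives
\[
Sv=\phi\otimes v+\sum_{1\le n<N}(\psi_n-\psi_{n-1})\otimes\one(H_f<\sigma_n)v ,
\]
so \eqref{S1} follows from \eqref{ind}. By \eqref{exact},
\[
(H_N-E')Sv-\zeta SH_fv=\sum_{0\le n<N}
\big[(E_n-E')+(H_N-H_n)\big](\psi_n\otimes\chi_nv).
\]
By \eqref{ref} and \eqref{err}, the $n$th term has norm at most
$C\sqrt g\,4^{-n}\|(H_f+1)\chi_nv\|$. Since $H_f\ge2^{-n-1}$ on $\Ran\chi_n$,
this is at most $C\sqrt g\,2^{-n}\|H_fv\|$. Summing proves \eqref{S2}. If
$N=\infty$, approximate a general $v$ by $\sum_{n\le m}\chi_nv$ and use that
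$H_N$ is closed.
\end{proof}

\subsection{The Parametrix}\label{paramsec}

Every $f\in\cH_N$ has a unique decomposition
\[
f=\bP f+\phi\otimes v(f)+\lambda(f)\Phi,\qquad
v(f)\in\cF_N^\perp,\quad\lambda(f)=\la\tPhi,f\ra,
\]
and the linear maps $v$ and $\lambda$ have norm at most $C$. We invert $H_N-z$
approximately on the first two summands by
\begin{equation}\label{B}
B(z)f=R(z)f+S\,(\zeta H_f+E'-z)^{-1}v(f).
\end{equation}

\begin{proposition}\label{param}
Let $z\in\cE$ with $z-E'\notin\cC_{\sigma_N}$. If $N=\infty$, assume also that
$z\ne E'$. Then $B(z)$ maps $\cH_N$ into $\cH_N\cap\cD\cap\ker\lambda$, and
\begin{equation}\label{Bnorm}
\|B(z)\|\le\frac{C}{\sigma_N+|z-E'|}.
\end{equation}
The operator
\begin{equation}\label{T}
T(z)f=(H_N-z)B(z)f+\lambda(f)\psi'
\end{equation}
on $\cH_N$ satisfies $\|T(z)-1\|\le C\sqrt g\le\frac12$. In particular,
$\|T(z)^{-1}\|\le2$.
\end{proposition}

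\begin{proof}
Put $v_z=(\zeta H_f+E'-z)^{-1}v(f)$. By \eqref{soft} and \eqref{cone},
\[
\|H_fv_z\|+(\sigma_N+|z-E'|)\|v_z\|\le C\|f\| .
\]
Together with \eqref{R} and \eqref{S1}, this gives \eqref{Bnorm}. The
functional $\lambda$ vanishes on $\Ran\bP$, and it vanishes on $\Ran S$ because
$\chi_nv\perp\Omega$. Finally,
\begin{align*}
T(z)f-f={}&W^{\sigma_N}R(z)f+\big[(H_N-E')Sv_z-\zeta SH_fv_z\big]\\
&+\big[Sv(f)-\phi\otimes v(f)\big]+\lambda(f)(\psi'-\Phi).
\end{align*}
The first term is $O(g\|f\|)$ by Lemma~\ref{rel} and \eqref{R}. The other three
are $O(\sqrt g\,\|f\|)$ by \eqref{S2}, \eqref{S1} and \eqref{ref}.
\end{proof}

\subsection{Construction of the Eigenvalues}

\begin{proposition}\label{constr}
For all $n\ge1$ there are $E_n\in\CC$ and $\psi_n\in\cH_n\cap\cD$ with
$H_n\psi_n=E_n\psi_n$, $\la\tPhi,\psi_n\ra=1$, and
\begin{equation}\label{rate}
|E_n-E_{n-1}|\le Cg\,4^{-n},\qquad\|\psi_n-\psi_{n-1}\|\le Cg\,2^{-n}.
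\end{equation}
\end{proposition}

\begin{proof}
Let $1\le N<\infty$, and suppose that normalized eigenpairs satisfying
\eqref{ind} have been found for $n<N$. For $N=1$ nothing is assumed. Take
$(E',\psi')=(E_{N-1},\psi_{N-1})$. By \eqref{err} with $v=\Omega$, the residual
$f_0=(H_N-E')\psi'$ satisfies $\|f_0\|\le Cg4^{-N}$.

Apply Proposition~\ref{param} at $z=E'$. The linear maps
$u(f)=B(E')T(E')^{-1}f$ and $\ell(f)=\lambda(T(E')^{-1}f)$ satisfy
\[
(H_N-E')u(f)+\ell(f)\psi'=f,\qquad\|u(f)\|\le C2^N\|f\|,\qquad|\ell(f)|\le C\|f\| .
\]
Consequently,
\[
\big(H_N-E'+\ell(f)\big)\big(\psi'+u(f)\big)=f_0+f+\ell(f)u(f).
\]
On the ball $\|f\|\le2\|f_0\|$ the quadratic map $f\mapsto\ell(f)u(f)$ has
Lipschitz constant at most $C2^N\|f_0\|\le Cg\le\frac12$. Hence
$f\mapsto-f_0-\ell(f)u(f)$ is a contraction of this ball into itself. Let $f$
be its fixed point, and put
\[
E_N=E'-\ell(f),\qquad\psi_N=\psi'+u(f).
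\]
Then $H_N\psi_N=E_N\psi_N$ and $\la\tPhi,\psi_N\ra=1$, and \eqref{rate} holds
for $n=N$. Its constant was obtained from \eqref{ind} alone and does not depend
on $N$. As $Cg\le\sqrt g$, we recover \eqref{ind} for $n=N$.
\end{proof}

\section{The Infrared Limit and the Main Theorem}\label{limit}

The golden rule constant of the level $\be$ is
\begin{equation}\label{Gamma}
\Gamma=\frac{2}{3\pi}\sum_{\be_j<\be}\omega_j\,\kappa(\omega_j)^2\,
\|\Pi_j\nabla\phi_0\|^2 .
\end{equation}

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}, and let $\theta=i\nu$ with $0<\nu<1/2$. There are
$\alpha_0,\beta,C>0$ such that the following holds for $0<\alpha\le\alpha_0$ and
$0\le\sigma\le1$. Here $H^\sigma$ is restricted to $\cH^\sigma$, and the
superscript $\sigma=0$ is omitted.
\begin{enumerate}
\item[(i)] $H^\sigma$ has an algebraically simple eigenvalue $E^\sigma$. Its
eigenvector, normalized by $\la\tPhi,\psi^\sigma\ra=1$, satisfies
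\[
|E^\sigma-\be|+\|\psi^\sigma-\Phi\|\le C\alpha^{3/2},\qquad
\|e^{\beta\la x\ra}\psi^\sigma\|\le C .
\]
\item[(ii)] Every $z\in\cE\setminus\{E^\sigma\}$ with
$z-E^\sigma\notin\cC_\sigma$ is in the resolvent set of $H^\sigma$, and
\[
\|(H^\sigma-z)^{-1}\|\le\frac{C}{|z-E^\sigma|}.
\]
In particular, all other spectrum in $\cE$ has imaginary part less than
$\im E^\sigma$, and $E^\sigma$ is isolated if $\sigma>0$.
\item[(iii)] $|E^\sigma-E|\le C\alpha^{3/2}\sigma^2$ and
$\|\psi^\sigma-\psi\|\le C\alpha^{3/2}\sigma$. As $\sigma\downarrow0$, the Riesz
projections for $E^\sigma$, extended by zero to $\cH$, converge in norm to a
projection onto $\CC\psi$.
\item[(iv)] $|E-\be|\le C\alpha^3$ and $|\im E+\alpha^3\Gamma|\le C\alpha^4$.
Thus, if $\Gamma>0$, then $E$ is a resonance for all small $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case stated in \cite[Section 6.4]{BBP} is that of the first excited level
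and small $\nu$. The resolvent is estimated there at points with
$\im(z-E^\sigma)\ge\sigma$, where $\sigma$ runs through a geometric sequence.
At such points (iii) gives $\im z>\im E$ and
$|z-E|\ge c(\sigma+|z-E^\sigma|)$. So (ii) contains that estimate, with a
constant independent of $\sigma$. The constant $E_{Im}$ of \cite{BBP} is defined
by the right side of \eqref{FGR} below, divided by $\alpha^3$ and taken at
$\alpha=0$. We shall see that this equals $\Gamma$.
\end{remark}

\subsection{Existence of the Eigenvalue}

By \eqref{rate}, the limits $E_\infty=\lim E_n$ and $\psi_\infty=\lim\psi_n$
exist, and $\la\tPhi,\psi_\infty\ra=1$. By \eqref{err},
$\|(H-E_n)\psi_n\|\le Cg4^{-n}$. Since $H$ is closed,
$H\psi_\infty=E_\infty\psi_\infty$.

For $\sigma=\sigma_N$, $1\le N\le\infty$, put
$(E^\sigma,\psi^\sigma)=(E_N,\psi_N)$. The inequalities in (i) and (iii) follow
from \eqref{rate} and Lemma~\ref{loc}. The limit does not depend on $\sigma_1$,
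because (ii) will characterize $E_\infty$ and simplicity will then determine
$\psi_\infty$.

In the next two subsections we fix $1\le N\le\infty$ and take
$(E',\psi')=(E_N,\psi_N)$. This choice satisfies \eqref{ref}.

\subsection{The Resolvent Bound}

Let $\mathcal O$ be the set of $z$ described in (ii). By \eqref{T}, for
$z\in\mathcal O$ the operator $H_N-z$ has the right inverse
\begin{equation}\label{res}
f\longmapsto B(z)f_z+\frac{\lambda(f_z)}{E_N-z}\,\psi_N,\qquad f_z=T(z)^{-1}f .
\end{equation}
Its norm is at most $C/|z-E_N|$.

It remains to see that this is a two-sided inverse. Let $\mathcal O'$ be the
intersection of $\mathcal O$ with the resolvent set. It is relatively open, and
it contains $z_0$ by Lemma~\ref{rel}. At $z\in\mathcal O'$ the resolvent equals
\eqref{res}, so the distance from $z$ to the spectrum is at least $|z-E_N|/C$.
Hence $\mathcal O'$ is also relatively closed. Finally, $\mathcal O$ is
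connected: each of its points is joined radially to a small circle around
$E_N$, and this circle meets $\mathcal O$ in a connected set. Thus
$\mathcal O'=\mathcal O$, which proves (ii).

\subsection{Simplicity}

Let $H_Nf=E_Nf$, and take $z=E_N-\zeta t$ with $t>0$. Then
$f=\zeta t(H_N-z)^{-1}f$, so \eqref{res} and \eqref{B} give
\[
f=\lambda(f_z)\psi_N+\zeta tR(z)f_z+S\,\frac{t}{H_f+t}\,v(f_z),\qquad
\|f_z\|\le2\|f\| .
\]
For $y\in\cH_N$ orthogonal to $\psi_N$ we obtain
\[
|\la y,f\ra|\le C\Big(t\|y\|+\Big\|\frac{t}{H_f+t}\,S^*y\Big\|\Big)\|f\| .
\]
The right side tends to zero as $t\downarrow0$, because $H_f$ has no kernel in
$\cF_N^\perp$. Hence $f\in\CC\psi_N$.

The construction for $\bt$ yields an eigenvector $\tpsi_N=\tPhi+O(g)$ of the
formal adjoint of $H_N$. Since $\la\tpsi_N,\psi_N\ra=1+O(g)\neq0$, its eigenvalue
is $\overline{E_N}$. Thus $\tpsi_N$ is orthogonal to $\Ran(H_N-E_N)$. It follows
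that $\psi_N$ is not in this range, so $E_N$ is algebraically simple.

For $N<\infty$ the resolvent has a first order pole at $E_N$, by (ii). The Riesz
projection is therefore $|\psi_N\ra\la\tpsi_N|/\la\tpsi_N,\psi_N\ra$, which
converges in norm as the cutoff is removed. This completes the proof of (i) and
(iii).

\subsection{The Imaginary Part}

\paragraph{Step 1: expansion to second order.}
The vector $W_1\Phi$ is the one-photon state $k\mapsto M_\theta(k)\phi_\theta$,
where
\[
M_\theta(k)=-2e^{-\theta}F_\theta\cdot p+ie^{-\theta}\dv_xF_\theta+J_\theta .
\]
By \eqref{coupling} and Lemma~\ref{loc}, for each fixed $|\theta|<1/2$,
\begin{equation}\label{M}
\int(1+|k|^{-2})\,\|M_\theta(k)\phi_\theta\|^2\,dk\le Cg^2 .
\end{equation}
Return to $\theta=i\nu$. From \eqref{R} and $P_\theta(h-z)^{-1}=P_\theta/(\be-z)$
we have
\begin{equation}\label{atres}
\|(1-\Delta+|z|)(h-z)^{-1}\|\le C(1+|z-\be|^{-1}),\qquad z\in\cE\setminus\{\be\},
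\end{equation}
and likewise for $\bt$. Hence the one-photon state
\[
\xi(k)=(h_\bt+\bar\zeta|k|-\be)^{-1}M_\bt(k)\phi_\bt
\]
lies in $\cD$ and satisfies $\|\xi\|\le Cg$ and
$(H_0(\bt)-\be)\xi=W_1(\bt)\tPhi$.

Now $(H_0-\be)\psi=(E-\be-W)\psi$. Pairing this identity with $\tPhi$ and with
$\xi$ gives
\[
E-\be=\la\tPhi,W\psi\ra=\la\tPhi,W_2\psi\ra+\la\xi,(E-\be-W)\psi\ra .
\]
The same identity shows that $(H_0-\be)(\psi-\Phi)=O(g)$, so
$\|\Lambda(\psi-\Phi)\|\le Cg$ by \eqref{apriori}. Using Lemma~\ref{rel} and
$\xi\perp\Phi$, we find
\begin{equation}\label{second}
E=\be+\la\tPhi,W_2\Phi\ra-Z+O(g^3),\qquad Z=\la\xi,W_1\Phi\ra .
\end{equation}
In particular, $|E-\be|\le Cg^2$.

\paragraph{Step 2: removing the dilation.}
The number $\la\tPhi,W_2\Phi\ra$ is analytic in $\theta$ and unchanged by real
shifts of $\theta$. It therefore equals its value at $\theta=0$, which is real.
For $\epsilon>0$ let
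\[
Z_\epsilon(\theta)=\int\big\la M_\bt(k)\phi_\bt,\
(h_\theta+e^{-\theta}|k|-\be-i\epsilon)^{-1}M_\theta(k)\phi_\theta\big\ra\,dk .
\]
The resolvent here is bounded uniformly in $k$ and in $\theta$ near the segment
$[0,i\nu]$. For bounded $|k|$ this follows by compactness from the location of
the spectrum of $h_\theta$; for large $|k|$ it is \eqref{large} below. So
$Z_\epsilon$ is analytic near the segment. It is constant there, because
$M_{\theta+t}(k)=e^{-3t/2}U_tM_\theta(e^{-t}k)U_t^{-1}$ for real $t$. By
\eqref{M}, \eqref{atres} and $|i\epsilon-\zeta|k||\ge|k|$, dominated convergence
gives
\[
Z=\lim_{\epsilon\downarrow0}Z_\epsilon(i\nu)=\lim_{\epsilon\downarrow0}Z_\epsilon(0).
\]

\paragraph{Step 3: the golden rule.}
We have
\[
\im Z_\epsilon(0)=\int\Big\la M_0(k)\phi_0,\
\frac{\epsilon}{(h_0+|k|-\be)^2+\epsilon^2}\,M_0(k)\phi_0\Big\ra\,dk .
\]
The spectral subspace $h_0\ge\be$ contributes $O(\epsilon)$, by \eqref{M}. Each
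$\be_j<\be$ contributes the Poisson integral, at $\omega_j$, of a bounded
continuous function of $|k|$. Thus
\begin{equation}\label{FGR}
\im Z=\pi\sum_j\omega_j^2\sum_\mu\int_{\mathbb S^2}
\|\Pi_jM_0(\omega_j\vec n,\mu)\phi_0\|^2\,d\vec n .
\end{equation}
Since $\dv_xG_0=0$, we can write $M_0=-2G_0\cdot p+i[h_0,Q_0]+i|k|Q_0$. For
$|k|=\omega_j$ the last two terms cancel between $\Pi_j$ and $\phi_0$. As
$|x|\nabla\phi_0\in L^2$, this leaves
\[
\Pi_jM_0(k)\phi_0=-2\,G_0(0,k)\cdot\Pi_j\,p\,\phi_0+O(g\alpha).
\]
Using $\sum_\mu\int_{\mathbb S^2}|\vec\varepsilon\cdot\vec a|^2\,d\vec n
=\frac{8\pi}{3}|\vec a|^2$, we obtain $\im Z=\alpha^3\Gamma+O(\alpha^4)$. With
\eqref{second} and $g^3=\alpha^{9/2}$, this proves (iv), and hence
Theorem~\ref{main}.\qed

\section{Proofs of the Estimates in Sections \ref{free} and \ref{inter}}\label{proofs}

\subsection{Proof of Lemma \ref{freelem}}

If $|\theta|<1/2$ and $|\arg(-z)|\le1$, then
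$|e^{-2\theta}q^2-z|\ge c(q^2+|z|)$ for all real $q$. By Hypothesis~\ref{hyp} and
a Neumann series in $V(\theta)$, there is $L$ such that
\begin{equation}\label{large}
\|(1-\Delta+|z|)(h_\theta-z)^{-1}\|\le C\qquad
\text{for }|\theta|<\tfrac12,\ |\arg(-z)|\le1,\ |z|\ge L .
\end{equation}
This covers $\cE$ outside a compact set. For $\theta=i\nu$ the reduced resolvent
$(h-z)^{-1}(1-P_\theta)$ is analytic near $\cE$, with values in the bounded
operators from $L^2$ to $H^2$. So it obeys the bound in \eqref{large} on all of
$\cE$.

Diagonalizing $H_f$ turns $H_0-z$ into the family $h-(z-\zeta r)$, $r\ge0$. For
$z\in\cE$ we have $z-\zeta r\in\cE$ and $1+|z-\zeta r|\ge c(1+|z|+r)$. This
proves \eqref{R}.

On $\Ran P$ we have $H_0=\be+\zeta H_f$ and $\|\Lambda Pu\|\le C\|(H_f+1)Pu\|$.
Also $|\be+\zeta r-z|\ge r-\rho$ for $z\in\cE$. These facts and \eqref{R} give
\eqref{apriori}. The last assertion follows from
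$(H_0-z_0)^{-1}=R(z_0)+\zeta^{-1}(H_f+1)^{-1}P$.\qed

\subsection{Proof of Lemma \ref{rel}}

By \eqref{coupling}, the norms $\|\cdot\|_1$ of $F$, $\dv_xF$ and $J$ are at most
$Cg$, uniformly in $x$. Apply \eqref{aa} with $s=1$ at each $x$, and use
$\|(H_f+1)^{1/2}pu\|\le\|\Lambda u\|$. This gives the bounds on $W_j^\sigma$.
By Lemma~\ref{freelem}, $\|W^\sigma(H_0-z_0)^{-1}\|\le Cg<1$. So $H^\sigma-z_0$
has a bounded inverse and is closed.\qed

\subsection{Proof of Lemma \ref{loc}}

By Lemma~\ref{rel}, \eqref{apriori} remains true with $H^\sigma$ in place of
$H_0$. For $\beta,t\in(0,1]$ let $\gamma=\beta\la x\ra/(1+t\la x\ra)$. This
function is bounded, and $|\nabla\gamma|+|\Delta\gamma|\le C\beta$ uniformly in
$t$. Hence $e^{\gamma}$ preserves $\cD$, and the operator
\[
e^{\gamma}H^\sigma e^{-\gamma}-H^\sigma
=2i\zeta\,\nabla\gamma\cdot(\zeta p-A^\sigma)+\zeta^2(\Delta\gamma-|\nabla\gamma|^2)
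\]
is bounded by $C\beta$ relative to $\Lambda$. If $H^\sigma\psi=z\psi$ with
$z\in\cE$, then $u=e^\gamma\psi$ therefore satisfies, for every $L>0$,
\[
\|\Lambda u\|\le C\beta\|\Lambda u\|+C\|P\one_{|x|>L}\|\,\|u\|+Ce^{1+L}\|\psi\| ,
\]
with $C$ independent of $\beta$, $t$ and $L$. Since $P_\theta$ has rank one,
$\|P\one_{|x|>L}\|\to0$ as $L\to\infty$. Choose $\beta$ small and $L$ large to
absorb the first two terms. Then $\|\Lambda e^\gamma\psi\|\le C\|\psi\|$
uniformly in $t$. Let $t\downarrow0$, using monotone convergence and the lower
semicontinuity of $u\mapsto\|\Lambda u\|$.

The same proof applies to $\phi_\theta$. In place of \eqref{apriori} one uses
$\|(1-\Delta)u\|\le C_\theta(\|(h_\theta-\be)u\|+\|P_\theta u\|)$, which holds
because $\be$ is isolated.\qed

\subsection{Proof of Lemma \ref{softlem}}

Put $A'=A^\tau-A^\sigma$ and $b'=b^\tau-b^\sigma$. At fixed $x$ these act on the
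factor $\cF_{<\sigma}$, so $A'$ commutes with $A^\sigma$. Hence
\[
H^\tau-H^\sigma=-2A'\cdot(\zeta p-A^\sigma)+i\zeta\dv A'+b'+(A')^2 .
\]
By \eqref{coupling}, each coupling function $f$ in $A'$, $\dv A'$ or $b'$
satisfies
\[
\|f(x,\cdot)\|_\sigma^2\le2\int_{|k|<\sigma}\frac{|f(x,k)|^2}{|k|}\,dk
\le Cg^2\sigma\min(1,\sigma|x|)^2 .
\]
Since $H_f+\sigma\le2\sigma$ on $v$, \eqref{aa} with $s=\sigma$ gives, for every
$x$,
\[
\|A'v\|+\|(\dv A')v\|+\|b'v\|\le Cg\sigma^2|x|\,\|v\|,\qquad
\|(A')^2v\|\le Cg^2\sigma^2\|v\| .
\]
The operator $\zeta p-A^\sigma$ acts on $\psi$ alone. Integrating over $x$, we
obtain
\[
\|(H^\tau-H^\sigma)(\psi\otimes v)\|\le Cg\sigma^2
\big(\|\la x\ra(\zeta p-A^\sigma)\psi\|+\|\la x\ra\psi\|\big)\|v\| .
\]
The bracket is at most $C\|\Lambda e^{\beta\la x\ra}\psi\|\le C\|\psi\|$, by
Lemma~\ref{loc}.\qed

\appendix
\section{Bounds on the Coupling Functions}\label{app}

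We verify \eqref{coupling}. Let $t=|k||x|$ and $G^0=G_\theta(0,k)$, so that
$|G^0|\le Cg|k|^{-1/2}(1+|k|)^{-3}$. Then
\[
F_\theta=(e^{-i\alpha\vec k\cdot x}-1)\,G^0+(1-\eta(t))\,G^0
-t\eta'(t)\,\frac{x\,(x\cdot G^0)}{|x|^2}.
\]
Each term is at most $C\min(1,t)|G^0|$. Also
$|J_\theta|\le t\eta(t)|G^0|\le2\min(1,t)|G^0|$. By transversality,
\[
\dv_xF_\theta=-e^{-\theta}\Delta_xQ_\theta
=-|k|\,\big(t\eta''(t)+4\eta'(t)\big)\,\frac{x\cdot G^0}{|x|},
\]
which is at most $C|k|\min(1,t)|G^0|$. Finally,
\[
|Y_\theta(x)|\le Cg^2|x|^2\int_{|k|\le2/|x|}(1+|k|)^{-6}\,dk
\le Cg^2|x|^2\min(1,|x|^{-3})\le Cg^2 .
\]

\end{document}
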